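\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}\newcommand{\bK}{\mathbb K}\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}\newcommand{\bO}{\mathbb O}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}\newcommand{\GW}{\mathbf W}
\newcommand{\bom}{{\boldsymbol\omega}}\newcommand{\bvp}{{\boldsymbol\varpi}}
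\newcommand{\bpi}{{\boldsymbol\pi}}\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bLa}{{\boldsymbol\Lambda}}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Hyper and Quantum Loop Algebras Over Commutative Rings]{Representations of Hyper and Quantum\\ Loop Algebras Over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small
\begin{minipage}{350pt}
{\bf Abstract:} We prove that the Weyl modules of hyper loop algebras are free, and commute with base change, over arbitrary commutative rings. The same holds for twisted loop algebras and for every value of the quantum parameter. This extends the base change theorem of Jakeli\'c and Moura and settles the remaining cases of their conjecture on reduction modulo $p$. We also determine the blocks of finite-dimensional modules in every affine type, over every field, and for every value of the parameter.
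\end{minipage}}

\section*{Introduction}

Let $\fg$ be a complex simple Lie algebra, $\tilde\fg$ its loop algebra, and $\bK$ a field with algebraic closure $\bF$. In \cite{jm2}, Jakeli\'c and Moura attached to each Drinfeld polynomial $\bom$ over $\bF$ a Weyl module $W_\bK(\bom)$ and an irreducible module $V_\bK(\bom)$ for the hyperalgebra of $\tilde\fg$ over $\bK$. Their base change theorem \cite[Theorem 2.12]{jm2} identifies these with the submodules generated over $\bK$ by the top vectors of $W_\bF(\bom)$ and $V_\bF(\bom)$. It also shows that dimensions get multiplied by the degree of the field of definition of $\bom$. They viewed this theorem as a counterpart of a conjecture from \cite{jm1}, in which the field extension is replaced by a discrete valuation ring: the reduction modulo $p$ of a Weyl module should be a Weyl module.

Here we prove a base change theorem for arbitrary homomorphisms of commutative rings, which contains both statements. The difficulty is torsion. A Weyl module is given by generators and relations, and over a ring such a module need not be free. Field extensions do not see this, but torsion would make the dimension jump in special characteristics.

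In characteristic zero, the dimensions of the Weyl modules are known by \cite{cpw,fl,naoi} and the references there. Weyl modules for quantum and hyper loop algebras are studied together in \cite{jm4}, which has a characteristic-free proof of the dimension formula for $\mathfrak{sl}_2$. The closest result to ours is due to Bianchi, Macedo, and Moura \cite{bmm}. Using Demazure flags, they proved the conjecture except for $\fg$ of type $G_2$ in characteristics $2$ and $3$. Bianchi and Moura \cite{bm} reduced the Weyl modules of twisted hyper loop algebras to untwisted ones, provided the characteristic differs from the order of the twist. Their graded analogues are treated in \cite{bma}.

Our main result, Theorem \ref{t:main}, has no such restrictions. Take any affine type, twisted or not, and a homomorphism of commutative rings $\bA\to\bB$. Take any unit $q\in\bA$ as quantum parameter; $q=1$ gives the hyperalgebra. Let $\bom$ be a Drinfeld polynomial over $\bB$ of weight $\sum_i\lambda_i\omega_i$, and let $\bA[\bom]\subseteq\bB$ be its ring of definition. We show that $W_\bA(\bom)$ embeds in $W_\bB(\bom)$, that it is free over $\bA[\bom]$ with
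$$\ch W_\bA(\bom)=\prod_i\chi_i^{\lambda_i},$$
and that all of its specializations are Weyl modules. Here the $\chi_i$ are the characters of the fundamental modules at generic $q$. To our knowledge this is new, even over fields, for $G_2$ in characteristics $2$ and $3$, for twisted hyper loop algebras whose characteristic is the order of the twist, and for general $q$ in positive characteristic. We claim no novelty for untwisted Weyl modules over $\bC$.

The proof rests on Kashiwara's extremal weight modules \cite{k1,k2} and their description by Beck and Nakajima \cite{bn}. Over $\bQ(q)$ these are known to be the global Weyl modules \cite{cpw,nak}. The idea of computing dimensions of Weyl modules from their global bases is Nakajima's; it is sketched, for characteristic zero, in the introduction of \cite{fl}. What we add is Proposition \ref{p:key}: the identification holds over $\bZ[q,q^{-1}]$ without discarding torsion. Its proof is an integral version of an argument of \cite[\S8]{k1}. The related cell ideals of \cite{bn,nak2} are defined as annihilators, so the question of torsion does not arise for them.

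We next turn to tensor products and blocks. For $q=1$ we factor Weyl modules into tensor products over any ring (Theorem \ref{t:tp}). For every affine type, every $\bK$, and every $q\in\bK^\times$, we prove that the blocks correspond to the Galois orbits on the quotient of the $\ell$-weight lattice by the $\ell$-root lattice (Theorem \ref{t:blocks}). In characteristic zero, the blocks had been found for $q=1$ \cite{cm1,sen}, for generic $q$ \cite{em,cm2,kkop}, and, in untwisted types, for roots of unity of odd order prime to the lacing number \cite{jm3}. For untwisted hyper loop algebras they follow from \cite{jm1,jm2,bmm}, again with the exception in type $G_2$. One consequence is that the hyper loop algebras of types $A_{2n}^{(2)}$ and $E_6^{(2)}$ in characteristic $2$, and of type $D_4^{(3)}$ in characteristic $3$, have a single block.

Section \ref{s:prelim} fixes notation and states the results we quote. Weyl modules are defined in Section \ref{ss:wm}, and base change is proved in Section \ref{ss:bc}. Sections \ref{ss:tp} and \ref{ss:blocks} deal with tensor products and blocks. The appendix contains the proof of Proposition \ref{p:key}.

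\section{Preliminaries}\label{s:prelim}

\subsection{Loop Algebras and Their Integral Forms}\hfill\\

Coefficient rings are commutative, unital, and nonzero. Set $\cZ=\bZ[q,q^{-1}]$, so that a $\cZ$-algebra is a ring with a chosen unit, again denoted by $q$. Throughout, $\bK$ is a $\cZ$-algebra which is a field and $\bF$ is its algebraic closure. We make $\bC$ a $\cZ$-algebra by fixing a transcendental value of $q$.

Let $(c_{jk})_{j,k\in J}$ be the Cartan matrix of $\fg$ and $\sigma$ a diagram automorphism of order $m\in\{1,2,3\}$. They determine a loop algebra $\tilde\fg^\sigma$ and an affine Kac--Moody algebra $\hat\fg$. We follow the conventions of \cite{bn}, writing $q$ for the parameter called $q_s$ there. The simple roots and coroots of $\hat\fg$ are $\alpha_i$ and $h_i$, for $i\in\hat I=I\sqcup\{0\}$. We identify $I$ with a connected set of representatives of the $\sigma$-orbits in $J$, and let $d_i$ be the order of the stabilizer of $i\in I$ in $\langle\sigma\rangle$. If $m=1$, put $q_j=q^{r_j}$, where the $r_j$ are the coprime positive integers making $(r_jc_{jk})$ symmetric. If $m>1$, put $q_j=q$ for all $j\in J$, except in type $A_{2n}^{(2)}$, where $q_j=q^2$.

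Let $P$ be the lattice of level zero weights of $\hat\fg$ modulo the null root $\delta$. Let $\omega_i$, $i\in I$, be its fundamental weights, $P^+$ the monoid they generate, $\le$ the dominance order, and $\mathcal W$ the finite Weyl group. We write $\lambda=\sum_i\lambda_i\omega_i$. The image of $\alpha_i$ in $P$, $i\in\hat I$, is nonzero and is still denoted by $\alpha_i$. The invariant form is positive definite on $P$, and its norm satisfies
\begin{gather}
\nu'\in\nu+\bZ\alpha_i,\ \ |\nu'(h_i)|>|\nu(h_i)|\quad\Longrightarrow\quad|\nu'|>|\nu|,\label{e:string}\\
\lambda,\mu\in P^+,\ \ \mu<\lambda\quad\Longrightarrow\quad|\mu|<|\lambda|.\label{e:dom}
\end{gather}

Let $U$ be Lusztig's $\cZ$-form of the quantum affine algebra without derivation, with divided powers $(x_i^\pm)^{(k)}$, $i\in\hat I$. Let $\dot U=\bigoplus_{\mu\in P}U1_\mu$ be its modified form of level zero, which is free over $\cZ$. For a $\cZ$-algebra $\bA$, set
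$$U_\bA=\bA\otimes_\cZ\dot U.$$
All $U_\bA$-modules $V$ are assumed to be the direct sum of their weight spaces $V_\mu=1_\mu V$. Then $U$ acts on them, and tensor products and duals are formed with its Hopf structure. If the $V_\mu$ are free of finite rank, set $\ch V=\sum_\mu\operatorname{rank}(V_\mu)e^\mu$. A module with finitely many weights is integrable, so its set of weights is $\mathcal W$-stable \cite[\S41.2]{lus}.

Let $\phi_i^\pm(u)=\sum_{r\ge0}\phi^\pm_{i,\pm r}u^r$, $i\in I$, be Drinfeld's commuting currents, with constant terms $k_i^{\pm1}$. The series $\Lambda_i^\pm(u)=1+\sum_{r>0}\Lambda_{i,\pm r}u^r$ are defined by
$$\phi_i^\pm(u)=k_i^{\pm1}\,\Lambda_i^\pm\big((q_i^{\mp1}u)^{d_i}\big)\big/\Lambda_i^\pm\big((q_i^{\pm1}u)^{d_i}\big).$$
The element $\Lambda_{i,r}$ has degree $rd_i\delta$, and $\Lambda_{i,r}1_\mu\in\dot U$. Indeed, up to inversion and rescaling $u$ by a unit, $\Lambda_i^\pm(u)$ are the generating series of the integral imaginary root vectors of \cite[\S3]{bn} and of their negative counterparts.

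Suppose $q=1$. Then $U_\bQ$ is the modified enveloping algebra of the loop algebra \cite[\S33.1]{lus}, and $U_\bZ$ is its subring generated by the $(x_i^\pm)^{(k)}1_\mu$. The $(x_i^\pm)^{(k)}$ generate the integral form of Garland and Mitzman \cite{gar,mitz}. This is because the subring they generate is stable under the automorphisms $\exp(\operatorname{ad}x_i^\pm)$, and every real root vector of a Chevalley basis is conjugate under these to some $\pm x_i^\pm$. Hence $U_\bA$-modules are the weight modules, with weights in $P$, of the hyperalgebra of $\tilde\fg^\sigma$ over $\bA$. The $\Lambda_i^\pm(u)$ become the series used in \cite{jm2,bm}. In particular,
\begin{equation}\label{e:grouplike}
\Delta(\Lambda_i^+(u))=\Lambda_i^+(u)\otimes\Lambda_i^+(u)\qquad\text{if }q=1.
\end{equation}

\subsection{The $\ell$-Weight and $\ell$-Root Lattices}\hfill\\

Let $\cP_\bA^+$ be the monoid of tuples $\bom=(\bom_i(u))_{i\in I}$ of polynomials over $\bA$ with constant term $1$ and invertible leading coefficient. Set $\wt(\bom)=\sum_i\deg(\bom_i(u))\omega_i$. The group of fractions $\cP_\bF$ of $\cP_\bF^+$ is regarded as a group of $I$-tuples of power series, and $\wt$ extends to it.

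In each algebraically closed field fix a root $\epsilon$ of the $m$-th cyclotomic polynomial. For $a\in\bF^\times$ and $j=\sigma^k(i)$ with $i\in I$, let $\bom_{j,a}$ have $i$-th entry $1-(\epsilon^ka)^{d_i}u$ and all other entries $1$. These elements generate the monoid $\cP_\bF^+$, and the only relations among them are $\bom_{\sigma(j),a}=\bom_{j,\epsilon a}$. The $\ell$-root lattice $\cQ_\bF$ is the subgroup of $\cP_\bF$ generated by the elements
$$\bal_{j,a}=\bom_{j,a}\,\bom_{j,aq_j^2}\prod_{k\ne j}\ \prod_{s=1}^{-c_{kj}}\big(\bom_{k,\,aq_jq^{c_{kj}-1+2s}}\big)^{-1}.$$
Since $\bal_{\sigma(j),a}=\bal_{j,\epsilon a}$, those with $j\in I$ suffice. For $g\in\Aut(\bF/\bK)$ we have $g(\bal_{j,a})=\bal_{\tau(j),g(a)}$. Here $\tau$ is the identity if $g(\epsilon)=\epsilon$, and otherwise it is the involution of the diagram $D_4$ which fixes $I$. Thus $\Aut(\bF/\bK)$ acts on $\cP_\bF/\cQ_\bF$.

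Let $V$ be a finite-dimensional $U_\bF$-module. Its $\ell$-weights are the joint generalized eigenvalues of the $\Lambda_i^+(u)$, and $\ch_\ell V$ is their formal sum with multiplicities.

\subsection{The Generic Case}\hfill\\

In the next theorem, part (a) is from \cite{cpg,cpt} and part (b) from \cite{fr,h2}. Part (c) combines \cite[Theorem 4.1 and \S6]{fm} with the folding theorem \cite[Theorem 4.15]{h2}. Part (d) follows from \cite[\S9]{k2}, and part (e) is contained in the first relation of the $T$-system \cite{h1,h2}. None of the statements depends on which of the standard comultiplications is used.

\begin{thm}\label{t:generic}\hfill
\begin{enumerate}
\item The finite-dimensional irreducible $U_\bC$-modules $V_\bC(\bom)$ are indexed by $\bom\in\cP_\bC^+$. The weights of $V_\bC(\bom)$ are $\le\wt(\bom)$, and the top weight space is a line. If $\bom_i(u)=\prod_s(1-a_su)$, then $\Lambda_i^\pm(u)$ acts on this line by $\prod_s(1-a_s^{\pm1}u)$.
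\item The $\ell$-weights of finite-dimensional $U_\bC$-modules lie in $\cP_\bC$, an $\ell$-weight $\bvp$ occurs only in weight $\wt(\bvp)$, and $\ch_\ell$ is multiplicative on tensor products.
\item For $i\in I$ there is a polynomial $f_i$ with nonnegative integer coefficients, in variables indexed by $J\times\bZ$, such that
$$\ch_\ell V_\bC(\bom_{i,a})=\bom_{i,a}\,f_i\big((\bal_{j,aq^n}^{-1})_{j,n}\big)\qquad\text{for all }a\in\bC^\times.$$
\item If $t_1,\dots,t_k\in\bC$ are algebraically independent over $\bQ(q)$ and $i_1,\dots,i_k\in I$, then $\bigotimes_sV_\bC(\bom_{i_s,t_s})\cong V_\bC(\prod_s\bom_{i_s,t_s})$.
\item For $i\in I$ and $a\in\bC^\times$, the module $V_\bC(\bom_{i,a}\bom_{i,aq_i^2}\bal_{i,a}^{-1})$ is an irreducible constituent of $V_\bC(\bom_{i,a})\otimes V_\bC(\bom_{i,aq_i^2})$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

Set $\chi_i=\ch V_\bC(\bom_{i,a})$, which does not depend on $a$, and $\chi^\lambda=\prod_i\chi_i^{\lambda_i}$.

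\subsection{Extremal Weight Modules}\hfill\\

The global basis $\{G(b):b\in\cB\}$ is a $\cZ$-basis of $\dot U$ indexed by a crystal $\cB$ \cite{lus,k1}; see \cite[\S\S2, 6]{bn} for the present setting. Each $G(b)$ lies in some $1_\nu\dot U1_\mu$, and then $\wt(b)=\nu$. The anti-involution $*$ which fixes the $x_i^\pm$ and sends $1_\mu$ to $1_{-\mu}$ permutes this basis \cite[Theorem 4.3.2]{k1}. We write $G(b)^*=G(b^*)$.

For $i\in\hat I$, an element $b$ is $i$-extremal if it is an end of its $i$-string. In that case $S_ib$ denotes the other end. The element $b$ is extremal if all iterates $S_{i_k}\cdots S_{i_1}b$ are defined. For $\lambda\in P^+$, let $N_\lambda$ be the $\cZ$-span of those $G(b)\in\dot U1_\lambda$ for which $b^*$ is not extremal. It is a left ideal \cite[\S8]{k1}, and
$$E(\lambda)=\dot U1_\lambda/N_\lambda$$
is the lattice spanned by the global basis of the extremal weight module. Let $e_\lambda$ be the image of $1_\lambda$. Part (a) of the next theorem is from \cite[\S5]{k2}, and part (b) from \cite[Theorem 4.16 and \S5]{bn} (see also \cite{nak2}).

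\begin{thm}\label{t:bn}\hfill
\begin{enumerate}
\item $E(\omega_i)$ has a $\dot U$-linear automorphism $z_i$ of degree $d_i\delta$ and is free of finite rank over $\cZ[z_i^{\pm1}]$, with $E(\omega_i)_{\omega_i}=\cZ[z_i^{\pm1}]e_{\omega_i}$. Specializing $z_i$ to any element of $\bC^\times$ gives an irreducible $U_\bC$-module with top weight $\omega_i$.
\item The assignment $e_\lambda\mapsto\bigotimes_ie_{\omega_i}^{\otimes\lambda_i}$ embeds $E(\lambda)$ in $\bigotimes_iE(\omega_i)^{\otimes\lambda_i}$. Let $z_{i,s}$ act as $z_i$ on the $s$-th copy of $E(\omega_i)$. Then $E(\lambda)$ is stable under
$$R_\lambda=\bigotimes_{i\in I}\cZ[z_{i,1}^{\pm1},\dots,z_{i,\lambda_i}^{\pm1}]^{\mathfrak S_{\lambda_i}}.$$
Its weight spaces are free over $R_\lambda$, with ranks given by $\chi^\lambda$, and $E(\lambda)_\lambda=R_\lambda e_\lambda$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

The following fact is known, up to conventions; we derive it in ours.

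\begin{lem}\label{l:Lambda}
After each $z_i$ is multiplied by a suitable unit of $\cZ$, we have $\Lambda_i^+(u)e_\lambda=\prod_{s=1}^{\lambda_i}(1-z_{i,s}u)\,e_\lambda$ for all $i$ and $\lambda$.
\end{lem}

\begin{proof}
The $\Lambda_{i,r}$, $r\ne0$, act on $e_{\omega_k}$ by elements of $\cZ[z_k^{\pm1}]$. Apply Theorem \ref{t:generic}(a) at all complex values of $z_k$. It shows that these elements vanish, except those for $\Lambda_{k,\pm1}$, which are mutually inverse. So $-\Lambda_{k,1}$ acts by a unit of degree $d_k\delta$, that is, by an element of $\cZ^\times z_k$. We take this element as the new $z_k$. For general $\lambda$, the assertion is an identity between Laurent polynomials in the $z_{i,s}$. It holds at all complex values by Theorem \ref{t:generic}(b).
\end{proof}

\section{Representations Over Commutative Rings}

\subsection{Weyl Modules}\label{ss:wm}\hfill\\

Let $\lambda\in P^+$. A module is \emph{$\lambda$-bounded} if all its weights $\mu$ satisfy $|\mu|\le|\lambda|$. By \eqref{e:dom}, this holds if its weights are $\le\lambda$ and form a $\mathcal W$-stable set. Let $\cI_\lambda$ be the two-sided ideal of $\dot U$ generated by the $1_\nu$ with $|\nu|>|\lambda|$.

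\begin{defn}\label{d:wm}
The global Weyl module over $\bA$ is
$$\GW_\bA(\lambda)=\bA\otimes_\cZ(\dot U1_\lambda/\cI_\lambda1_\lambda).$$
It is the universal $\lambda$-bounded $U_\bA$-module generated by a vector $v$ of weight $\lambda$.

Let $\bA\to\bB$ be a homomorphism of $\cZ$-algebras and let $\bom\in\cP_\bB^+$ have weight $\lambda$. Let $\bA[\bLa]$ be the polynomial ring in the $\Lambda_{i,r}$, $r>0$. Define ${\rm ev}_\bom:\bA[\bLa]\to\bB$ by $\Lambda_i^+(u)\mapsto\bom_i(u)$. The Weyl module $W_\bA(\bom)$ is the quotient of $\GW_\bA(\lambda)$ by the submodule generated by $\ker({\rm ev}_\bom)v$.
\end{defn}

We also write $v$ for the image of $v$ in any quotient. The next proposition is proved in the appendix.

\begin{prop}\label{p:key}
For every $\lambda\in P^+$ we have $N_\lambda\subseteq\cI_\lambda$.
\end{prop}

\begin{thm}\label{t:global}
For every $\cZ$-algebra $\bA$, the assignment $v\mapsto1\otimes e_\lambda$ defines an isomorphism $\GW_\bA(\lambda)\cong\bA\otimes_\cZ E(\lambda)$. In particular, $\GW_\bA(\lambda)$ is free over $\bA\otimes_\cZ R_\lambda$ with character $\chi^\lambda$.
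\end{thm}

\begin{proof}
The character $\chi^\lambda$ is $\mathcal W$-invariant and involves only weights $\le\lambda$. So $E(\lambda)$ is $\lambda$-bounded, that is, $\cI_\lambda1_\lambda\subseteq N_\lambda$. Proposition \ref{p:key} gives equality. Now tensor with $\bA$ and use Theorem \ref{t:bn}(b).
\end{proof}

Thus $\GW_\bA(\lambda)$ is also the universal integrable module generated by a vector of weight $\lambda$ and having all weights $\le\lambda$, which is the customary definition.

\subsection{Base Change}\label{ss:bc}\hfill\\

For $\bom\in\cP_\bB^+$, let $\bA[\bom]$ be the $\bA$-subalgebra of $\bB$ generated by the coefficients of the $\bom_i(u)$ and the inverses of their leading coefficients. We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $\bA\to\bB$ be a homomorphism of $\cZ$-algebras, $\bom\in\cP_\bB^+$, $\lambda=\wt(\bom)$, and $\bL=\bA[\bom]$.
\begin{enumerate}
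\item $W_\bA(\bom)$ is the restriction of $W_\bL(\bom)$ to $U_\bA$. Its weight spaces are free over $\bL$, and its character over $\bL$ is $\chi^\lambda$.
\item $W_\bA(\bom)$ is isomorphic to the submodule $U_\bA v$ of $W_\bB(\bom)$.
\item For every homomorphism of $\cZ$-algebras $\psi:\bL\to\bM$, we have $\bM\otimes_\bL W_\bA(\bom)\cong W_\bM(\psi(\bom))$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $R=\bA\otimes_\cZ R_\lambda$ and define $\rho:\bA[\bLa]\to R$ by $\Lambda_i^+(u)\mapsto\prod_s(1-z_{i,s}u)$. By the fundamental theorem on symmetric polynomials, $R$ is the polynomial ring over $\bA$ in the $\rho(\Lambda_{i,r})$, $1\le r\le\lambda_i$, with the $\rho(\Lambda_{i,\lambda_i})$ inverted. Hence ${\rm ev}_\bom=\theta\circ\rho$ for a unique homomorphism $\theta:R\to\bB$, whose image is $\bL$. Clearing denominators shows that $\ker\theta$ is generated by $\rho(\ker{\rm ev}_\bom)$.

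By Theorem \ref{t:global}, $R$ acts on $\GW_\bA(\lambda)$ by module endomorphisms. By Lemma \ref{l:Lambda}, $fv=\rho(f)v$ for $f\in\bA[\bLa]$. So the submodule generated by $fv$ is $\rho(f)\GW_\bA(\lambda)$, and
\begin{equation}\label{e:fiber}
W_\bA(\bom)=\GW_\bA(\lambda)/(\ker\theta)\GW_\bA(\lambda)\cong\bL\otimes_{R_\lambda}E(\lambda).
\end{equation}
The same formula applies to the identity maps of $\bL$, $\bB$, and $\bM$. This gives (c) and, with Theorem \ref{t:bn}(b), also (a). The map $W_\bA(\bom)\to W_\bB(\bom)$, $v\mapsto v$, is obtained by tensoring the inclusion $\bL\subseteq\bB$ with the free $R_\lambda$-module $E(\lambda)$. It is therefore injective, which proves (b).
\end{proof}

\begin{rem}
For $q=1$, $m=1$, and $\bom\in\cP_\bF^+$, our $W_\bK(\bom)$ is the Weyl module of \cite{jm2}. The latter is $\lambda$-bounded and satisfies our relations, so it is a quotient of ours. Ours is finite-dimensional, has weights $\le\lambda$, and has the irreducible $\bK[\bLa]$-module $\bK[\bom]$ as top weight space. So it is a quotient of theirs by \cite[Corollary 2.9]{jm2}. The same reasoning applies to the Weyl modules of \cite{bm,jm3}.
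\end{rem}

Parts (b) and (c) give the next corollary. For $q=1$ and $m=1$ it is the conjecture of \cite{jm1}.

\begin{cor}\label{c:conj}
Let $\bA$ be a $\cZ$-subalgebra of a field $\bB$, let $\bom\in\cP_\bA^+$, and let $\psi:\bA\to\bK$ be a homomorphism of $\cZ$-algebras. Then the reduction $\bK\otimes_\bA U_\bA v$ of the lattice $U_\bA v\subseteq W_\bB(\bom)$ is isomorphic to $W_\bK(\psi(\bom))$.\hfill\qedsymbol
\end{cor}

For $\bom\in\cP_\bF^+$, set $\deg(\bom)=[\bK[\bom]:\bK]$. By Theorem \ref{t:main}(a), the character of $W_\bK(\bom)$ over $\bK$ is $\deg(\bom)\chi^{\wt(\bom)}$.

\begin{ex}
Let $\fg$ be of type $G_2$ with $\alpha_1$ short. The generic fundamental modules have dimensions $7$ and $15$. Hence $\dim_\bK W_\bK(\bom)=\deg(\bom)\,7^{\lambda_1}15^{\lambda_2}$ over every field, including those of characteristic $2$ and $3$.
\end{ex}

The results of \cite{jm2} on irreducible modules now extend to all types and all values of $q$.

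\begin{thm}\label{t:irr}
Let $\bom\in\cP_\bF^+$ and $\bL=\bK[\bom]$.
\begin{enumerate}
\item $W_\bK(\bom)$ has a unique maximal submodule. Denote the quotient by $V_\bK(\bom)$. The map $\bom\mapsto V_\bK(\bom)$ induces a bijection from the $\Aut(\bF/\bK)$-orbits in $\cP_\bF^+$ to the isomorphism classes of finite-dimensional irreducible $U_\bK$-modules.
\item $V_\bK(\bom)\cong U_\bK v\subseteq V_\bF(\bom)$ and $\bF\otimes_\bL V_\bK(\bom)\cong V_\bF(\bom)$. In particular, $\dim_\bK V_\bK(\bom)=\deg(\bom)\dim_\bF V_\bF(\bom)$.
\item The irreducible constituents of $\bF\otimes_\bK V_\bK(\bom)$ are the modules $V_\bF(g(\bom))$, $g\in\Aut(\bF/\bK)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda=\wt(\bom)$. The space $W_\bK(\bom)_\lambda=\bL v$ is irreducible over $\bK[\bLa]$ and generates $W_\bK(\bom)$. So a submodule is proper exactly when its $\lambda$-weight space is zero. The unique maximal submodule is thus the common kernel of the $\bL$-linear functionals $w\mapsto1_\lambda xw\in\bL v$, $x\in\dot U$. The same functionals define the maximal submodule of $W_\bF(\bom)=\bF\otimes_\bL W_\bK(\bom)$. This proves (b).

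Let $V$ be finite-dimensional and irreducible, and choose a dominant weight $\lambda$ of $V$ of maximal norm. Then $V$ is $\lambda$-bounded, so $V_\lambda=\Hom(\GW_\bK(\lambda),V)$ is a module for $R=\bK\otimes_\cZ R_\lambda$. Some nonzero element of it is killed by a maximal ideal of $R$. These ideals are the kernels of the maps $\theta$ in \eqref{e:fiber}, and they correspond bijectively to the orbits of elements of $\cP_\bF^+$ of weight $\lambda$. Hence $V\cong V_\bK(\bom)$ for some $\bom$. The top weight of $V$ and the annihilator in $R$ of its top weight space determine the orbit. This proves (a).

Finally, $\bF\otimes_\bK V_\bK(\bom)=(\bF\otimes_\bK\bL)\otimes_\bL V_\bK(\bom)$. The composition factors of the ring $\bF\otimes_\bK\bL$ over itself are copies of $\bF$ on which $\bL$ acts through its $\bK$-embeddings, and every embedding occurs. So (c) follows from (b).
\end{proof}

\subsection{Tensor Products}\label{ss:tp}\hfill\\

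We pass from $\bC$ to $\bF$ by specialization, in the spirit of \cite{jm1,jm3}. Given $a_1,\dots,a_k\in\bF^\times$, choose $t_1,\dots,t_k\in\bC$ algebraically independent over $\bQ(q)$. Consider the $\cZ$-algebra homomorphism $\cZ[\epsilon,t_1^{\pm1},\dots,t_k^{\pm1}]\to\bF$ with $\epsilon\mapsto\epsilon$ and $t_s\mapsto a_s$. It extends to a valuation ring $\bO$ of $\bC$ \cite[Theorem 5.21]{am}, and we denote the extension by a bar. Write $[V]$ for the class of $V$ in the Grothendieck ring.

\begin{lem}\label{l:spec}
Let $M$ be a $U_\bO$-module which is free of finite rank over $\bO$. Set $M_\bC=\bC\otimes_\bO M$ and $\overline M=\bF\otimes_\bO M$.
\begin{enumerate}
\item The $\ell$-weights of $\overline M_\mu$, with multiplicities, are the coefficientwise reductions of those of $(M_\bC)_\mu$.
\item $[\overline M]$ depends only on $M_\bC$.
\item If $\bvp\in\cP_\bO^+$ and $V_\bC(\bvp)$ is a constituent of $M_\bC$, then $V_\bF(\overline\bvp)$ is a constituent of $\overline M$.
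\end{enumerate}
\end{lem}

\begin{proof}
Finitely generated torsion-free $\bO$-modules are free. So a flag of subspaces of $M_\bC$ meets $M$ in a flag of direct summands. Flags which triangularize the $\Lambda_{i,r}$ on the weight spaces give (a).

A composition series reduces (c) to the case $M_\bC=V_\bC(\bvp)$. Then $\overline M$ is $\wt(\bvp)$-bounded, and its top weight space is a line of $\ell$-weight $\overline\bvp$. This line generates a nonzero quotient of $W_\bF(\overline\bvp)$, which proves (c).

For $x_1,\dots,x_n\in\dot U$ and indeterminates $y_1,\dots,y_n$, the characteristic polynomial of $\sum_sy_sx_s$ on $M$ depends only on $M_\bC$. Reducing it and giving the $y_s$ values in $\bF$, we obtain the characteristic polynomials of all elements of $U_\bF$ on $\overline M$. Now (b) follows from the Brauer--Nesbitt theorem.
\end{proof}

\begin{prop}\label{p:mult}\hfill
\begin{enumerate}
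\item $[W_\bF(\bvp\bpi)]=[W_\bF(\bvp)\otimes W_\bF(\bpi)]$ for all $\bvp,\bpi\in\cP_\bF^+$.
\item If $\bom=\prod_s\bom_{i_s,a_s}$ with $i_s\in I$, then
$$\ch_\ell W_\bF(\bom)=\bom\prod_sf_{i_s}\big((\bal_{j,a_sq^n}^{-1})_{j,n}\big).$$
An $\ell$-weight $\bvp$ of $W_\bF(\bom)$ occurs only in weight $\wt(\bvp)$.
\item If $\bom=\bom_{i,a}\bom_{i,aq_i^2}$ with $i\in I$, then $V_\bF(\bom\bal_{i,a}^{-1})$ is a constituent of $W_\bF(\bom)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bom$ be as in (b) and set $\tilde\bom=\prod_s\bom_{i_s,t_s}\in\cP_\bO^+$. By Theorems \ref{t:generic}(d) and \ref{t:main}(a), $W_\bC(\tilde\bom)$ has the same character as its quotient $V_\bC(\tilde\bom)$, so the two coincide. Likewise $W_\bC(\bom_{i,t})=V_\bC(\bom_{i,t})$ for all $t\in\bC^\times$. By Theorem \ref{t:main}, $W_\bO(\tilde\bom)$ and $\bigotimes_sW_\bO(\bom_{i_s,t_s})$ are then free lattices in the same $U_\bC$-module. Their reductions are $W_\bF(\bom)$ and $\bigotimes_sW_\bF(\bom_{i_s,a_s})$.

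Lemma \ref{l:spec}(b) gives $[W_\bF(\bom)]=\prod_s[W_\bF(\bom_{i_s,a_s})]$, which implies (a). Part (b) follows from Lemma \ref{l:spec}(a) and Theorem \ref{t:generic}(b),(c). For (c), let $t$ specialize to $a$. Apply Lemma \ref{l:spec}(c) and Theorem \ref{t:generic}(e) to $W_\bO(\bom_{i,t})\otimes W_\bO(\bom_{i,tq_i^2})$, and then use (a).
\end{proof}

The support of $\bom\in\cP_\bF^+$ is the set of $a\in\bF^\times$ such that $\bom_{j,a}$ divides $\bom$ for some $j\in J$. It is stable under multiplication by $\epsilon$. Call $\bvp,\bpi\in\cP_\bA^+$ \emph{disjoint} if their images under every homomorphism from $\bA$ to an algebraically closed field have disjoint supports. Over a field and for $m=1$, this means relatively prime in the sense of \cite{jm2}.

\begin{thm}\label{t:tp}
Suppose $q=1$ in $\bA$ and $\bvp,\bpi\in\cP_\bA^+$ are disjoint. Then $W_\bA(\bvp\bpi)\cong W_\bA(\bvp)\otimes_\bA W_\bA(\bpi)$.
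\end{thm}

\begin{proof}
Both sides are free with the same character. In particular, the right side is $\wt(\bvp\bpi)$-bounded, so by \eqref{e:grouplike} there is a homomorphism with $v\mapsto v\otimes v$. It suffices to prove that it is surjective. This can be checked over the algebraic closures of the residue fields of $\bA$, so we may assume $\bA=\bF$.

By Proposition \ref{p:mult}(b) with $q=1$, the $\ell$-weights of $W_\bF(\bvp)$ lie in the group generated by the $\bom_{j,a}$ with $a$ in the support of $\bvp$. The same holds for $\bpi$, and the two groups intersect trivially. By \eqref{e:grouplike}, each $\ell$-weight space of the tensor product is therefore the tensor product of two $\ell$-weight spaces. Each of these lies in a single weight space. Hence every submodule $N$ is graded by $P\times P$.

If $w\in N$ is homogeneous for this grading, then $((x_i^\pm)^{(k)}\otimes1)w$ and $(1\otimes(x_i^\pm)^{(k)})w$ are homogeneous components of $(x_i^\pm)^{(k)}w$. So $N$ is stable under $U_\bF\otimes U_\bF$. In particular, $v\otimes v$ generates the whole module.
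\end{proof}

\begin{rem}
Let $q=1$ and let $\bvp\in\cP_\bF^+$ be disjoint from every conjugate of $\bpi\in\cP_\bF^+$. The theorem shows that $W_\bK(\bvp)\otimes_\bK W_\bK(\bpi)$ is a Weyl module over the ring $\bK[\bvp]\otimes_\bK\bK[\bpi]$. This describes the tensor product even when the degree condition of \cite[Theorem 2.24]{jm2} fails.
\end{rem}

\subsection{Blocks}\label{ss:blocks}\hfill\\

For $\bvp,\bom\in\cP_\bF^+$, write $\bvp\prec\bom$ if $V_\bF(\bvp)$ is a constituent of $W_\bF(\bom)$. By Proposition \ref{p:mult}(b),
\begin{equation}\label{e:prec}
\bvp\prec\bom\quad\Longrightarrow\quad\bom\bvp^{-1}\in\cQ_\bF.
\end{equation}
Define $\bom^*$ by $V_\bF(\bom)^*\cong V_\bF(\bom^*)$. Since $|\wt(\bom)|$ is the largest norm of a weight of $V_\bF(\bom)$, we have $|\wt(\bom^*)|=|\wt(\bom)|$.

\begin{lem}\label{l:link}
Let $\approx$ be the equivalence relation generated by $\prec$. Then $\bom\approx\bvp$ if and only if $\bom\bvp^{-1}\in\cQ_\bF$. Moreover, $\bom^*\bom\in\cQ_\bF$ for all $\bom\in\cP_\bF^+$.
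\end{lem}

\begin{proof}
The module $V_\bF(\bvp)\otimes V_\bF(\bpi)$ is a quotient of $W_\bF(\bvp)\otimes W_\bF(\bpi)$ and has the weight $\wt(\bvp\bpi)$. By Proposition \ref{p:mult}(a), the only constituent of the latter with this weight is $V_\bF(\bvp\bpi)$. So $V_\bF(\bvp\bpi)$ is a constituent of $V_\bF(\bvp)\otimes V_\bF(\bpi)$. If $\bvp\prec\bom$, it is then a constituent of $W_\bF(\bom)\otimes W_\bF(\bpi)$, whence $\bvp\bpi\prec\bom\bpi$. Thus $H=\cP_\bF^+/\!\approx$ is a commutative monoid.

The trivial module is a quotient of $V_\bF(\bom^*)\otimes V_\bF(\bom)$, so $1\prec\bom^*\bom$ by Proposition \ref{p:mult}(a). With \eqref{e:prec}, this proves the last statement. It also shows that $H$ is a group, so the quotient map extends to a homomorphism $\cP_\bF\to H$. By Proposition \ref{p:mult}(c), its kernel contains every $\bal_{i,a}$, and hence $\cQ_\bF$. This proves the ``if'' part. The converse is \eqref{e:prec}.
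\end{proof}

\begin{thm}\label{t:blocks}
The modules $V_\bK(\bom)$ and $V_\bK(\bvp)$ lie in the same block of the category of finite-dimensional $U_\bK$-modules if and only if $g(\bom)\bvp^{-1}\in\cQ_\bF$ for some $g\in\Aut(\bF/\bK)$. The blocks are in bijection with the $\Aut(\bF/\bK)$-orbits in $\cP_\bF/\cQ_\bF$.
\end{thm}

\begin{proof}
Suppose $\bvp\prec\bom$. As $W_\bF(\bom)$ is a quotient of $\bF\otimes_\bK W_\bK(\bom)$, Theorem \ref{t:irr}(a),(c) shows that $V_\bK(\bvp)$ is a constituent of $W_\bK(\bom)$. This module is indecomposable, so $V_\bK(\bvp)$ and $V_\bK(\bom)$ lie in the same block. Lemma \ref{l:link} and the isomorphism $V_\bK(g(\bom))\cong V_\bK(\bom)$ now give the ``if'' part.

For the converse, first consider a nonsplit exact sequence
$$0\to V_\bF(\bvp)\to M\to V_\bF(\bom)\to0$$
with $\bvp\ne\bom$, and set $\lambda=\wt(\bom)$. We claim that $\bom\bvp^{-1}\in\cQ_\bF$. By the last statement of Lemma \ref{l:link} we may replace the sequence by its dual, so we may assume $|\wt(\bvp)|\le|\lambda|$. Then $M$ is $\lambda$-bounded. By \eqref{e:dom}, $V_\bF(\bvp)_\lambda$ is either zero or the line of $\ell$-weight $\bvp$. So the $\bom$-eigenspace of $M_\lambda$ is a line not contained in $V_\bF(\bvp)$. This line generates $M$, because the sequence does not split. Hence $M$ is a quotient of $W_\bF(\bom)$, and the claim follows from \eqref{e:prec}.

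Now suppose that $\bom$ and $\bvp$ define different orbits in $\cP_\bF/\cQ_\bF$. By the claim and Theorem \ref{t:irr}(c), every extension of $V_\bK(\bom)$ by $V_\bK(\bvp)$ splits over $\bF$. A splitting is a solution of a system of linear equations with coefficients in $\bK$, so the extension splits over $\bK$. Blocks are generated by nonsplit extensions between irreducible modules, so this proves the ``only if'' part.

Finally, $\cP_\bF^+\to\cP_\bF/\cQ_\bF$ is surjective because $\bom^*\bom\in\cQ_\bF$.
\end{proof}

\begin{ex}
Let $q=1$ and let $C$ be the quotient of the weight lattice of $\fg$ by its root lattice. Then $\bal_{j,a}=\prod_k\bom_{k,a}^{c_{kj}}$. So $\cP_\bF/\cQ_\bF$ is obtained from $\bigoplus_{a\in\bF^\times}C$ by identifying $\sigma(c)$ in the summand $a$ with $c$ in the summand $\epsilon a$. For $m=1$ we recover the spectral characters of \cite{jm2}.

If the characteristic of $\bK$ equals $m$, then $\epsilon=1$ and
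$$\cP_\bF/\cQ_\bF\cong\bigoplus_{a\in\bF^\times}C/(1-\sigma)C.$$
The group $C/(1-\sigma)C$ has order $2$ in types $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$. It is trivial in types $A_{2n}^{(2)}$, $E_6^{(2)}$, and $D_4^{(3)}$. In these three types there is therefore exactly one block in characteristic $m$, while in every other characteristic there are infinitely many.
\end{ex}

\appendix
\setcounter{section}{1}\setcounter{thm}{0}\setcounter{equation}{0}\setcounter{subsection}{0}
\section*{Appendix: Proof of Proposition \ref{p:key}}

\subsection{Global Bases and Strings}

Let $\mu\in P$ and let $\xi,\eta$ be dominant weights of $\hat\fg$ of equal level such that $\xi-\eta$ maps to $\mu$. Let $M$ be the tensor product of the $\cZ$-forms of the irreducible modules of highest weight $\xi$ and of lowest weight $-\eta$. Acting on the tensor product of their generators defines a map $\pi:\dot U1_\mu\to M$. We need the following facts from \cite[\S\S23.3, 24.3, 25.2]{lus} and \cite[\S2]{k1}.

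\begin{thm}\label{t:gb}\hfill
\begin{enumerate}
\item $\pi$ is surjective. Its kernel is the left ideal of $\dot U$ generated by the $(x_i^-)^{(k)}1_\mu$ with $k>\xi(h_i)$ and the $(x_i^+)^{(k)}1_\mu$ with $k>\eta(h_i)$, for $i\in\hat I$.
\item $M$ has a global basis whose crystal $\cB(\xi,\eta)$ embeds strictly in $\cB$. The basis element indexed by $b$ is $\pi(G(b))$.
\item If $G(b)\in\dot U1_\mu$, then $b\in\cB(\xi,\eta)$ as soon as all $\xi(h_i)$ and $\eta(h_i)$ are large enough.\hfill\qedsymbol
\end{enumerate}
\end{thm}

Write $G_M(b)=\pi(G(b))$. Fix $i\in\hat I$ and let $U_i$ be the $\cZ$-algebra generated by the $(x_i^\pm)^{(k)}$. Let $l_i(b)=\varepsilon_i(b)+\varphi_i(b)$ be the length of the $i$-string through $b$, and let $M_i^{>n}$ be the $\cZ$-span of the $G_M(b)$ with $l_i(b)>n$. The next lemma is essentially the rank one case of \cite[\S27.1]{lus}. We include the proof because integrality matters here.

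\begin{lem}\label{l:rank1}
Let $n\ge0$.
\begin{enumerate}
\item If $b\in\cB(\xi,\eta)$, $\varepsilon_i(b)=0$, and $l_i(b)=n$, then modulo $M_i^{>n}$ we have
$$(x_i^-)^{(n)}G_M(b)\equiv G_M(\tilde f_i^nb)\quad\text{and}\quad(x_i^+)^{(n)}G_M(\tilde f_i^nb)\equiv G_M(b).$$
\item $M_i^{>n}\subseteq\sum_{\nu(h_i)>n}U_iM_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d\ge0$, let $M(d)$ be the span of the tensors whose factors have weights $\xi-\beta$ and $-\eta+\beta'$, where each of $\beta,\beta'$ involves at most $d$ simple roots other than $\alpha_i$, counted with multiplicity. These submodules are $U_i$-stable and exhaust $M$. They have finite rank by integrability. The bar involution of $M$ is defined by the quasi-$R$-matrix, which can only decrease $\beta$ and $\beta'$. By the triangular construction of the global basis \cite[\S24.3]{lus}, $M(d)$ is spanned by global basis elements. So we may work inside $M(d)$.

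Let $N$ be a nonzero quotient of $M(d)$ by a $U_i$-submodule spanned by global basis elements. It inherits a bar involution and a crystal basis for the node $i$. The image of $G_M(b)$ is the only bar-invariant element of $N$ which lies in the crystal lattice and has residue $b$.

Let $n$ be the largest value of $l_i$ on the basis of $N$. No weight $\nu$ of $N$ has $\nu(h_i)>n$. So if $\varepsilon_i(b)=0$ and $l_i(b)=n$, then $x_i^+G_M(b)=0$ in $N$. For $0\le k\le n$, the vector $(x_i^-)^{(k)}G_M(b)$ is therefore the image of $G_M(b)$ under the Kashiwara operator $\tilde f_i^k$. It is bar-invariant, so it equals $G_M(\tilde f_i^kb)$ in $N$. We also have $(x_i^+)^{(n)}(x_i^-)^{(n)}G_M(b)=G_M(b)$ in $N$.

Thus the basis elements with $l_i=n$ span a $U_i$-submodule of $N$, generated by vectors of weights $\nu$ with $\nu(h_i)=n$. Start with $N=M(d)$, divide by this submodule, and repeat. Both assertions follow by descending induction on $n$.
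\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

Let $G(b)\in\dot U1_\lambda$ be such that $c=b^*$ is not extremal. Then $G(c)\in1_{-\lambda}\dot U1_\mu$ for some $\mu\in P$. The ideal $\cI_\lambda$ is stable under $*$, so it suffices to prove that $G(c)\in\cI_\lambda$.

For large $k$ we have $|\mu\pm k\alpha_i|>|\lambda|$ for all $i\in\hat I$, and so $(x_i^\pm)^{(k)}1_\mu\in\cI_\lambda$. By Theorem \ref{t:gb}, we can choose $\xi$ and $\eta$ such that $\ker\pi\subseteq\cI_\lambda$ and $c\in\cB(\xi,\eta)$. Set $M'=\pi(\cI_\lambda1_\mu)$. Since $\pi$ is surjective, $M'$ is the submodule generated by the $M_\nu$ with $|\nu|>|\lambda|$. We must show that $G_M(c)\in M'$. By Lemma \ref{l:rank1}(b) and \eqref{e:string},
\begin{equation}\label{e:inM}
M_i^{>n}\cap M_\nu\subseteq M'\qquad\text{whenever }|\nu|=|\lambda|\text{ and }n=|\nu(h_i)|.
\end{equation}

As $c$ is not extremal, there is a sequence $c=c_0,c_1,\dots,c_r$ in $\cB(\xi,\eta)$, with $c_s=S_{i_s}c_{s-1}$, such that $c_r$ is not $i$-extremal for some $i$. The weights of the $c_s$ are $\mathcal W$-conjugate to $-\lambda$, so they have norm $|\lambda|$. Since $\varepsilon_i(c_r)$ and $\varphi_i(c_r)$ are both positive,
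$$l_i(c_r)>|\varphi_i(c_r)-\varepsilon_i(c_r)|=|\wt(c_r)(h_i)|.$$
Hence $G_M(c_r)\in M'$ by \eqref{e:inM}.

For each $s$, the elements $c_{s-1}$ and $c_s$ are the ends of an $i_s$-string of length $n=|\wt(c_{s-1})(h_{i_s})|$. Lemma \ref{l:rank1}(a) and \eqref{e:inM} give, for the appropriate sign,
$$G_M(c_{s-1})\equiv(x_{i_s}^\pm)^{(n)}G_M(c_s)\pmod{M'}.$$
Descending induction on $s$ yields $G_M(c)\in M'$.\hfill\qedsymbol

\end{document}
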